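# Homotopy groups of directed unions without direct limit charts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner proved that homotopy classes of maps from finite polyhedra commute with dense directed unions, provided the ambient space has charts compatible with all the steps. We extend his theorem to compact domains, and we remove the chart hypothesis for two large classes of Lie groups.

If a regular Lie group $G$ is an ascending union of separable Fréchet–Lie groups $G_n$, then $\pi_k(G)=\varinjlim\pi_k(G_n)$ for all $k$, with no further assumption. For dense unions in locally exponential groups, hypotheses on the Lie algebras give the same formula for $k\ge2$, and this range is optimal. We also construct a non-regular Lie group $G=\bigcup_n\mathbb R^n$ with $\pi_1(G)=\mathbb Z$.

## 1. Introduction

### Conventions

All spaces are Hausdorff. Lie groups and smooth manifolds are modelled on locally convex spaces, as in [Ne]. We write $\mathfrak g=L(G)$.

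A Lie group $G$ is *$C^r$-regular* if every $C^r$ curve $\xi:[0,1]\to\mathfrak g$ is the logarithmic derivative $\eta^{-1}\eta'$ of a curve with $\eta(0)=1$, and $\operatorname{evol}:\xi\mapsto\eta(1)$ is smooth. *Regular* means $C^\infty$-regular. In any Lie group, $\eta$ is determined by $\xi$. Banach–Lie groups are $C^0$-regular. See [G3] for these facts.

A *disc* in a locally convex space $E$ is a bounded absolutely convex set $B$. Its span, normed by its gauge $\|\cdot\|_B$, is denoted $E_B$. The space $E$ is *Mackey complete* if $E_B$ is a Banach space for every closed disc $B$.

A *system* in a space $M$ is a directed family of spaces $M_\alpha\subseteq M$ for which the inclusions $M_\alpha\to M_\beta\to M$ are continuous. They need not be embeddings. The system is *dense* if $M_\infty=\bigcup M_\alpha$ is dense in $M$. For systems of Lie groups, the inclusions are required to be smooth homomorphisms. If $G_\alpha$ has an exponential map, then $\mathfrak g_\alpha\to\mathfrak g$ is injective, and we treat it as an inclusion.

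For a compact space $X$, consider the following statement about homotopy classes relative to $C$:

$$
\varinjlim_\alpha\,[(X,C),(M_\alpha,p)]\longrightarrow[(X,C),(M,p)]
\quad\text{is bijective for all closed }C\subseteq X,\ p\in M_\infty. \tag{$*$}
$$

For spheres it gives $\pi_k(M,p)=\varinjlim\pi_k(M_\alpha,p)$.

### Previous results

Palais [Pa] computed the homotopy groups of open subsets of locally convex spaces from their finite-dimensional sections. The strongest general result I know is the following.

**Theorem (Glöckner [G1, Theorems 1.13 and 5.3]).** *If a dense system admits well-filled charts, then the map in $(*)$ is bijective for finite polyhedra $X$ and subcomplexes $C$.*

Well-filled charts, recalled in §2, include weak direct limit charts. These are charts of $M$ that restrict to charts of all sufficiently large steps at once. The survey [G2] calls the existence of direct limit charts "an essential hypothesis". The other criterion given there is the elementary one that every compact subset of $M$ be a compact subset of some step. See also [GN, §14.1.2].

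### New results

Call a map from a compact space to $M$ *admissible* if it is a continuous map into some $M_\alpha$. Admissibility can be checked on a finite closed cover of the domain.

Let $\phi:U\to V$ be a homeomorphism from an open subset of $M$ onto a subset of a topological vector space $E$. Let $U'\subseteq U$ be open. We call $\phi$ a *segment chart with core $U'$* if:

- every segment with endpoints in $\phi(U')$ lies in $V$; and
- for all compact $Y$ and admissible $f,g:Y\to U'$, the map $(y,t)\mapsto\phi^{-1}\big((1-t)\phi f(y)+t\,\phi g(y)\big)$ is admissible on $Y\times[0,1]$.

**Theorem A.** *Every well-filled chart is a segment chart with the same core. If the system is dense and cores of segment charts cover $M$, then $(*)$ holds for every compact $X$ of finite covering dimension. If these charts take values in locally convex spaces, then $(*)$ holds for every compact $X$.*

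This contains Glöckner's theorem. The next two theorems are the main results. They assume no compatibility of charts.

**Theorem B (ascending unions).** *Let a Lie group $G$ be the union of an ascending sequence of Fréchet–Lie groups $G_n$. Assume one of the following.*

*(a) $G$ is regular, and each $G_n$ is separable or carries the topology induced by $G$.*

*(b) $\mathfrak g$ is Mackey complete, $\mathfrak g=\bigcup\mathfrak g_n$, and for some finite $r$ all $G_n$ are $C^r$-regular (for example, Banach–Lie groups).*

*Then $(*)$ holds for every compact $X$. In particular, $\pi_k(G)=\varinjlim\pi_k(G_n)$ for all $k\ge0$. Moreover, every smooth map from a compact manifold to $G$ is admissible.*

In (a), no relation between the Lie algebras is assumed. Corollary 4.4 extends the theorem to submanifolds and homogeneous spaces.

**Theorem C (dense unions).** *Let $(G_\alpha)$ be a system of Banach–Lie groups in a Lie group $G$, over any directed set, with $\bigcup\mathfrak g_\alpha$ dense in $\mathfrak g$. Assume one of the following.*

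*(a) $G$ is locally exponential, and each $\mathfrak g_\alpha\to\mathfrak g$ is a topological embedding. The latter is automatic for finite-dimensional steps.*

*(b) $G$ is a Banach–Lie group, and for suitable defining norms and a constant $c$ independent of $\alpha$,*
$$\|[x,y]\|_\alpha\le c\big(\|x\|\,\|y\|_\alpha+\|x\|_\alpha\|y\|\big)\qquad(x,y\in\mathfrak g_\alpha).$$

*Then the system lifts to a dense system in a covering space of $G$, for which $(*)$ holds for every compact $X$. Hence*
$$\varinjlim\pi_k(G_\alpha)\to\pi_k(G)$$
*is bijective for $k\ge2$ and injective for $k=1$. If $G$ and all $G_\alpha$ are connected and the map is onto for $k=1$, then $(*)$ holds in $G$ itself.*

For example, if the steps in (a) are finite-dimensional, then $\pi_2(G)=0$, by Cartan's theorem for the steps. Surjectivity for $k=1$ can fail (§6). Thus Theorem C covers systems that do not admit well-filled charts.

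**Theorem D (sharpness).**

1. *There is a metrizable abelian Lie group $G$ which is an ascending union of closed, topologically embedded Lie groups $G_n\cong\mathbb R^n$, with $\mathfrak g=\bigcup\mathfrak g_n$ and $\pi_1(G)\cong\mathbb Z$.*
2. *The complete space $M=\varinjlim\mathbb R^n$ is an ascending union of closed finite-dimensional submanifolds $M_n$, with $T_xM=\bigcup_nT_xM_n$ for all $x$ and $\varinjlim\pi_0(M_n)$ infinite.*

So regularity cannot be dropped from B(a), Mackey completeness cannot be dropped from B(b), and subgroups cannot be replaced by submanifolds.

I do not know whether regularity in B(a) can be weakened to Mackey completeness of $\mathfrak g$. The two conditions differ, by Han and Saluta [HS].

**Sources of ideas.** The chart-by-chart deformation in §2 follows the usual pattern of smoothing arguments. Section 3 adapts Pettis's category argument [Pe] to infinite words of the kind used for the Hawaiian earring [Ed]. Rapidly decreasing pulses, used in §4, are familiar from the special curve lemma [KM] and also appear in [HS]. The inequality in C(b) is modelled on differential norms on Banach algebras [BC].

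## 2. Proof of Theorem A

### Well-filled charts are segment charts

A well-filled chart $\phi:U\to V\subseteq E$ with core $U'$ has the following properties [G1, Definition 1.7].

- For large $\alpha$, there are increasing open sets $U_\alpha\subseteq M_\alpha$ with union $U\cap M_\infty$.
- There are topological vector spaces $E_\alpha\subseteq E$, with continuous linear inclusions $E_\alpha\to E_\beta\to E$, such that $\phi$ maps $U_\alpha$ homeomorphically onto a set $V_\alpha\subseteq E_\alpha$.
- Segments with endpoints in $\phi(U')$ lie in $V$.
- For each compact $K\subseteq V_\alpha$ contained in $\phi(U')$, the segments with endpoints in $K$ all lie in one $V_\beta$.

Let $f,g:Y\to U'$ be admissible. By compactness and directedness, both are continuous maps into one $U_\alpha$. Apply the last property to $K=\phi f(Y)\cup\phi g(Y)$. The segment homotopy is then a continuous map into some $V_\beta\subseteq E_\beta$, so its image under $\phi^{-1}$ is admissible.

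### Deformation to admissible maps

Assume now the hypotheses of Theorem A. Thus either the compact domains below are finite-dimensional, or the charts take values in locally convex spaces. Fix $p\in M_\infty$. When working in a chart, we identify $U$ with $V$.

**Lemma 2.1.** *Let $K$ be compact, let $f:K\to U'$ be continuous and equal to $p$ on $C\subseteq K$, and let $Q\subseteq E$ be a $0$-neighbourhood. There is an admissible $g:K\to U'$ which equals $p$ on $C$ and satisfies $(g-f)(K)\subseteq Q$.*

*Proof.* Shrink $Q$ so that $(f(K)+Q)\cap V\subseteq U'$. If $\dim K\le d$, choose an open $0$-neighbourhood $R$ such that convex combinations of $d+1$ points of $R+R$ lie in $Q$. In the locally convex case, require this for all convex combinations.

Choose a finite cover of $K$ by nonempty open sets $O_i$ with $f(O_i)-f(O_i)\subseteq R$. In the finite-dimensional case, arrange that each point lies in at most $d+1$ of them. Pick $x_i\in O_i$ and, by density,
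$$v_i\in U'\cap M_\infty\cap(f(x_i)+R).$$
If $O_i$ meets $C$, take $x_i\in C$ and $v_i=p$.

Let $J$ be a nonempty set of indices with a common point $x\in\bigcap_{i\in J}O_i$. Then $v_i\in f(x)+R+R$ for $i\in J$. So the affine map $s_J:\Delta^J\to E$ with vertices $v_i$ takes values in $f(x)+Q$.

We claim that $s_J$ is an admissible map into $U'$. This is clear if $|J|=1$. Let $J=J'\sqcup\{i\}$. The composite of $s_J$ with the cone quotient map $\Delta^{J'}\times[0,1]\to\Delta^J$ is $(1-t)s_{J'}+tv_i$. By induction and the definition of a segment chart, this is an admissible map into $V$. Hence so is $s_J$. Its values lie in $(f(x)+Q)\cap V\subseteq U'$, which proves the claim.

Take a partition of unity $(\rho_i)$ subordinate to $(O_i)$, and put $g=\sum\rho_iv_i$. This map factors through the nerve of the cover, which is mapped admissibly by the claim. It has the required properties. ∎

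**Lemma 2.2.** *Every continuous $f:(X,C)\to(M,p)$ is homotopic relative to $C$ to an admissible map. The homotopy can be chosen admissible on $A\times[0,1]$ for every closed $A\subseteq X$ on which $f$ is admissible.*

*Proof.* Choose closed sets $L_j\subseteq\operatorname{int}K_j\subseteq K_j$, for $1\le j\le m$, such that the $L_j$ cover $X$ and each $f(K_j)$ lies in a core $U_j'$. Choose continuous $\chi_j:X\to[0,1]$ equal to $1$ on $L_j$ and supported in $\operatorname{int}K_j$.

Starting with $f_0=f$, we construct maps $f_j$ with $f_j(K_i)\subseteq U_i'$ for all $i$. Apply Lemma 2.1 to $f_{j-1}|_{K_j}$ in the $j$-th chart, with $Q$ balanced, to obtain $g$. Put
$$H_j(x,t)=(1-t\chi_j(x))f_{j-1}(x)+t\chi_j(x)g(x)\qquad(x\in K_j),$$
and $H_j(x,t)=f_{j-1}(x)$ elsewhere. Let $f_j=H_j(\cdot,1)$. Each set $f_{j-1}(K_i\cap K_j)$ is compact in $U_i'\cap U_j'$, so for small $Q$ we still have $f_j(K_i)\subseteq U_i'$.

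The homotopy $H_j$ is stationary on $C$. If $f_{j-1}$ is admissible on $A$, then $H_j$ is admissible on $A\times[0,1]$: check this over $A\cap K_j$ and over $A\setminus\operatorname{int}K_j$. Also, $f_j=g$ on $L_j$.

Hence $f_m$ is admissible on every $L_j$, and so on $X$. Concatenate the $H_j$. ∎

Lemma 2.2 gives surjectivity in $(*)$. For injectivity, let $F$ be a homotopy relative to $C$ between admissible maps $F_0$ and $F_1$. Apply the lemma to $F$ on the pair $(X\times[0,1],C\times[0,1])$, with $A=X\times\{0,1\}$. The space $X\times[0,1]$ is finite-dimensional if $X$ is.

We obtain an admissible map $F'$, and admissible homotopies
$$F_0\simeq F_0'\simeq F_1'\simeq F_1$$
relative to $C$. All three are continuous maps into one $M_\alpha$. This proves Theorem A. ∎

## 3. A Pettis lemma for infinite words

A *word* is a subset of $\mathbb N=\{1,2,\dots\}$, its set of *letters*, equipped with an arbitrary linear order. Let $w|l$ be the finite word obtained from $w$ by deleting all letters greater than $l$.

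The set $\mathcal W$ of words is the inverse limit of the finite sets of words in the letters $1,\dots,l$. It is therefore compact and metrizable. The *cylinders* $\{w:w|l=s\}$ form a basis of its topology.

Words $u,v$ without common letters are called *disjoint*, and they have a concatenation $uv$. We write $k$ for the word whose only letter is $k$.

**Lemma 3.1.** *Let a topological group $G$ be the union of subgroups $G_n$, $n\in\mathbb N$. Suppose each $G_n$ is either a Polish group with continuous inclusion, or a closed subgroup with the induced topology. Let $h:\mathcal W\to G$ be continuous, with*
$$h(uv)=h(u)h(v)\quad\text{for disjoint }u,v.$$
*Then there is $n$ such that $h(k)\in G_n$ for all large $k$, and $h(k)\to1$ in $G_n$.*

*Proof.* Put $A_n=h^{-1}(G_n)$. If $G_n$ is closed with the induced topology, then $A_n$ is closed and $h:A_n\to G_n$ is continuous.

If $G_n$ is Polish, the set $\{(w,g)\in\mathcal W\times G_n:h(w)=g\}$ is closed and projects injectively onto $A_n$. A continuous injection between Polish spaces maps Borel sets to Borel sets [Ke, 15.1]. So $A_n$ is Borel, and $h:A_n\to G_n$ is a Borel map. Extend it by $1$ outside $A_n$. Like every Borel map between Polish spaces, this extension has a continuous restriction to a comeagre set [Ke, 8.38].

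By Baire's theorem some $A_n$ is nonmeagre. For this $n$, in either case, there are a cylinder $Z_0$ and a set $D\subseteq Z_0\cap A_n$, comeagre in $Z_0$, such that $h:D\to G_n$ is continuous.

Let $O$ be a symmetric identity neighbourhood in $G_n$. Choose a cylinder $Z=\{w:w|l=s\}\subseteq Z_0$ such that
$$h(w)h(w')^{-1}\in O\qquad(w,w'\in D\cap Z). \tag{1}$$
We show that $h(k)\in O^3$ for every $k>l$. This will prove the lemma.

Let $T$ be the set of triples $(u,v,w)$ of pairwise disjoint words, none containing $k$, such that $u|l$ and $v|l$ are empty and $w\in Z$. This is a nonempty compact metrizable space. Consider the four continuous maps $T\to Z$ sending $(u,v,w)$ to
$$w,\qquad uw,\qquad vw,\qquad ukvw.$$

These maps are open. To see this, let $L\ge k$, and consider a nonempty basic open set in $T$ given by $(u|L,v|L,w|L)=(u_0,v_0,w_0)$. Its four images are exactly the level-$L$ cylinders of
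$$w_0,\qquad u_0w_0,\qquad v_0w_0,\qquad u_0kv_0w_0.$$
Indeed, any word in one of these cylinders can be cut into consecutive pieces with the prescribed restrictions. An entry of the triple that does not occur in the product can be taken to be $u_0$ or $v_0$ itself.

Hence the four preimages of $D\cap Z$ are comeagre in $T$. Choose a triple in their intersection. By (1),
$$h(u)=h(uw)h(w)^{-1}\in O.$$
In the same way, $h(v)\in O$ and $h(ukv)\in O$. Therefore
$$h(k)=h(u)^{-1}h(ukv)h(v)^{-1}\in O^3.\qquad∎$$

## 4. Proof of Theorem B

We shall describe the admissible maps using only the smooth structure of $G$. It will follow that every smooth chart with convex image is a segment chart.

### b-continuous maps

Call a map from a compact space to a locally convex space $E$ *b-continuous* if it is a continuous map into $E_B$ for some disc $B$. Sums and products of two discs are discs. So this property can be checked on a finite closed cover, and it passes to pairs of maps.

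We use the following consequence of the tube lemma:

> **(†)** If $K$ is compact, $\Lambda:K\times E\to F$ is continuous and linear in the second variable, and $B\subseteq E$ is bounded, then $\Lambda(K\times B)$ is bounded.

**Lemma 4.1.** *Let $X$ be compact and $f:X\to E$ continuous.*

1. *If $f$ is b-continuous and $\psi:V\to F$ is smooth on an open set $V\supseteq f(X)$, then $\psi\circ f$ is b-continuous.*
2. *If $E$ is metrizable, then $f$ is b-continuous.*

*Proof.* Put $K=f(X)$.

(1) Let $f$ be continuous into $E_B$. For some $\delta>0$, the segments $[y,z]$ with $y,z\in K$ and $\|y-z\|_B\le\delta$ lie in $V$. Their union $K'$ is compact. By (†), there is a closed disc $B'$ containing $\psi(K)$ and $d\psi(K'\times B)$. The mean value formula gives
$$\|\psi(y)-\psi(z)\|_{B'}\le\|y-z\|_B$$
for such $y,z$.

(2) Let $(q_j)_{j\ge1}$ be defining seminorms. Put $c_j=1+\max_Kq_j$ and $B=\{x:q_j(x)\le jc_j\text{ for all }j\}$. Then $\|x\|_B=\sup_jq_j(x)/(jc_j)$. On $K-K$, the terms with $j>J$ are at most $2/J$. So $E_B$ and $E$ induce the same topology on $K$. ∎

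By (1), b-continuity makes sense for continuous maps from compact spaces to smooth manifolds: test it in charts on a finite closed cover. It is preserved by smooth maps. By (2), every continuous map from a compact space to a Fréchet manifold is b-continuous.

**Proposition 4.2.** *Under either hypothesis of Theorem B, a map from a compact space to $G$ is admissible if and only if it is b-continuous.*

An admissible map is b-continuous into some $G_n$, and hence into $G$. It remains to prove the converse.

Fix a smooth chart $\phi:U\to V\subseteq E=\mathfrak g$ with $\phi(1)=0$ and $V$ convex. Let $\omega:V\times E\to\mathfrak g$ be the left Maurer–Cartan form in this chart. It is smooth, and linear in the second variable. The curve $\phi^{-1}(y(t))$ has logarithmic derivative $\omega(y(t),y'(t))$.

### Case (a)

**Lemma 4.3.** *Let $G$ be regular, let $B\subseteq E$ be a disc, and let $x_k\in V\cap2^{-k^2}B$. There is a continuous map $h:\mathcal W\to G$ with $h(k)=\phi^{-1}(x_k)$ and $h(uv)=h(u)h(v)$ for disjoint $u,v$.*

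*Proof.* Choose a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$\Omega(s,y,z)=\theta'(s)\,\omega(\theta(s)y,z).$$
The curve $\phi^{-1}(\theta(2^kt)x_k)$ has logarithmic derivative
$$\xi_k(t)=2^k\,\Omega(2^kt,x_k,x_k),$$
which is supported in $[0,2^{-k}]$.

The set $K=\{0\}\cup\{x_k:k\in\mathbb N\}$ is compact. By (†), applied to $\partial_s^j\Omega$ over $[0,1]\times K$, there are discs $B_j$ with
$$\xi_k^{(j)}(t)\in2^{k(j+1)-k^2}B_j\qquad\text{for all }j,k,t. \tag{2}$$

For a word $w$ and a letter $k$ of $w$, define
$$|w|=\sum_{i\in w}2^{-i}\le1,\qquad \tau_k(w)=\sum_{i\text{ precedes }k\text{ in }w}2^{-i}.$$
Then put
$$\xi_w(t)=\sum_{k\in w}\xi_k(t-\tau_k(w)).$$

The intervals $[\tau_k(w),\tau_k(w)+2^{-k}]$ lie in $[0,|w|]$ and have disjoint interiors. So at each $t$, this series and each of its termwise derivatives have at most one nonzero term. By (2), they converge uniformly in $t$ and $w$. Thus $\xi_w$ is smooth and supported in $[0,|w|]$.

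Each $\tau_k$ is continuous on the clopen set of words containing $k$. By the uniform convergence, $w\mapsto\xi_w$ is therefore continuous into $C^\infty([0,1],\mathfrak g)$. Put $h(w)=\operatorname{evol}(\xi_w)$. Then $h$ is continuous and $h(k)=\phi^{-1}(x_k)$.

Let $\eta_w:\mathbb R\to G$ be the curve with logarithmic derivative $\xi_w$ that equals $1$ for $t\le0$. It equals $h(w)$ for $t\ge|w|$. For disjoint $u,v$ we have
$$\xi_{uv}(t)=\xi_u(t)+\xi_v(t-|u|).$$
By uniqueness, $\eta_{uv}(t)=\eta_u(t)\,\eta_v(t-|u|)$. Setting $t=1$ gives $h(uv)=h(u)h(v)$. ∎

A Fréchet–Lie group is metrizable and locally completely metrizable, hence completely metrizable. So $G_n$ is Polish if it is separable. If it carries the induced topology, it is closed in $G$, as is every completely metrizable subgroup of a topological group. Thus Lemma 3.1 applies.

**Claim.** *For each disc $B\subseteq E$ there is $n$ with the following property: every identity neighbourhood of $G_n$ contains $\phi^{-1}(V\cap\varepsilon B)$ for some $\varepsilon>0$.*

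Suppose not. Then for each $n$ there is an identity neighbourhood $O_n\subseteq G_n$ containing no such set. Choose a sequence $n(k)$ taking every value infinitely often, and choose
$$x_k\in V\cap2^{-k^2}B\quad\text{with}\quad\phi^{-1}(x_k)\notin O_{n(k)}.$$
By Lemmas 4.3 and 3.1, there is $n$ with $\phi^{-1}(x_k)\in O_n$ for all large $k$. This fails whenever $n(k)=n$, a contradiction.

Now let $f:X\to G$ be b-continuous. Then so is $F(x,y)=f(x)^{-1}f(y)$. On a closed neighbourhood of the diagonal in $X\times X$, the map $\phi\circ F$ is continuous into some $E_B$, and it vanishes on the diagonal.

Take $n$ from the Claim. For each $x\in X$ and each identity neighbourhood $O\subseteq G_n$, we have $f(y)\in f(x)O$ for all $y$ near $x$. By compactness, $f(X)$ lies in finitely many cosets of $G_n$, and hence in some $G_m$ with $m\ge n$. The same property shows that $f:X\to G_m$ is continuous. So $f$ is admissible.

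### Case (b)

We use Grothendieck's factorization theorem [MV, 24.33]. It says that if a locally convex space is a countable union of continuously included Fréchet spaces, then every continuous linear map from a Banach space into it is a continuous map into one of them. Since $\mathfrak g$ is Mackey complete, every b-continuous map into $\mathfrak g$ is therefore continuous into some $\mathfrak g_n$.

Let $f:X\to G$ be b-continuous. After passing to a finite closed cover and translating, we may assume $f(X)\subseteq U$. Put
$$\xi_x(t)=\omega\big(t\,\phi f(x),\,\phi f(x)\big).$$
This is the logarithmic derivative of the path $\phi^{-1}(t\,\phi f(x))$ from $1$ to $f(x)$.

By Lemma 4.1, the maps $(x,t)\mapsto\xi_x^{(j)}(t)$, for $0\le j\le r$, are b-continuous on $X\times[0,1]$. So they are all continuous into one $\mathfrak g_n$. For $j<r$, the identities
$$\xi_x^{(j)}(t)=\xi_x^{(j)}(0)+\int_0^t\xi_x^{(j+1)}(s)\,ds$$
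hold in $\mathfrak g_n$, because the integrals exist there and the identities hold in $\mathfrak g$.

Hence $x\mapsto\xi_x$ is continuous into $C^r([0,1],\mathfrak g_n)$. By uniqueness of evolutions in $G$, we have $f(x)=\operatorname{evol}_{G_n}(\xi_x)$. So $f$ is admissible, and Proposition 4.2 is proved. ∎

### Conclusion

In a smooth chart with convex image, the segment homotopy between two b-continuous maps is b-continuous, by Lemma 4.1. By Proposition 4.2, every such chart of $G$ is a segment chart whose core is its whole domain. Theorem A now gives $(*)$.

A smooth map on a compact manifold is b-continuous by Lemma 4.1, and hence admissible. This proves Theorem B. ∎

**Corollary 4.4.** *In the situation of Theorem B, $(*)$ holds for every compact $X$ for each of the following systems.*

1. *A submanifold $N\subseteq G$, with the steps $N\cap G_n$ topologized by $G_n$.*
2. *A homogeneous manifold $N=G/S$ whose projection $q:G\to N$ is smooth and has smooth local sections, with the steps $N_n=G_n/(G_n\cap S)$ in their quotient topologies.*

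*The steps need not be manifolds.*

*Proof.* (1) Submanifold charts with convex image restrict to segment charts of $N$.

(2) It suffices again to show that admissibility and b-continuity coincide. A b-continuous map into $N$ has b-continuous lifts to $G$ on a finite closed cover. So it is admissible.

Conversely, let $f:X\to N_n$ be continuous. A continuous open surjection from a complete metric space onto a Hausdorff space is compact-covering [Bo, IX, §2]. So $f(X)=q(L)$ for some compact $L\subseteq G_n$. Put
$$Y=\{(x,g)\in X\times L:f(x)=q(g)\}.$$
On $Y$, the map $f\circ\mathrm{pr}_1=q\circ\mathrm{pr}_2$ is b-continuous. The projection $Y\to X$ is a quotient map over every closed subset of $X$. Hence $f$ is b-continuous. ∎

## 5. Proof of Theorem C

Put $H=\bigcup G_\alpha$ and $\mathfrak h=\bigcup\mathfrak g_\alpha$. Choose symmetric convex open $0$-neighbourhoods $W\subseteq V\subseteq\mathfrak g$ such that $\exp$ maps $V$ diffeomorphically onto an open set $U$, and $N=\exp W$ satisfies $N^2\subseteq U$. Write $\log:U\to V$ for the inverse, and put
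$$P=\exp(V\cap\mathfrak h)\subseteq H.$$
The set $P$ is dense in $U$, but it may be smaller than $U\cap H$.

**Lemma 5.1.** *The sets $V$ and $W$ can be chosen so that:*

*(i) for every $\alpha$, $\exp$ maps $V\cap\mathfrak g_\alpha\subseteq\mathfrak g_\alpha$ homeomorphically onto an open subset of $G_\alpha$;*

*(ii) $a^{-1}b\in P$ for all $a,b\in P\cap N$.*

*Proof.* The left-trivialized differential of $\exp_{G_\alpha}$ at $x$ is
$$\kappa_\alpha(x)=\frac{1-e^{-\operatorname{ad}x}}{\operatorname{ad}x},$$
which depends continuously on $x$ in operator norm. Since $\exp$ is injective on $V$, (i) follows from the inverse function theorem once $\kappa_\alpha(x)$ is invertible for all $x\in V\cap\mathfrak g_\alpha$.

*Case (a).* The operator $\kappa_\alpha(x)$ is the restriction of the corresponding operator for $G$, which is a topological automorphism of $\mathfrak g$. So $\kappa_\alpha(x)$ is bounded below. Among the operators on a Banach space that are bounded below, the invertible ones form an open and closed set. Since $V\cap\mathfrak g_\alpha$ is convex and $\kappa_\alpha(0)=\mathrm{id}$, we obtain (i).

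For (ii), let $x,y\in W\cap\mathfrak g_\alpha$. The path $\gamma(t)=\exp(-x)\exp(ty)$, $t\in[0,1]$, is continuous in $G_\alpha$ and lies in $U$. The set of $t$ with $\log\gamma(t)\in\mathfrak g_\alpha$ contains $0$. It is open by (i), and closed because the complete subspace $\mathfrak g_\alpha$ is closed in $\mathfrak g$. So it contains $1$.

*Case (b).* Increase $c$ so that also $\|[x,y]\|\le c\|x\|\|y\|$. By induction, an iterated bracket of $z_1,\dots,z_m\in\mathfrak g_\alpha$ has $\alpha$-norm at most
$$c^{m-1}\sum_i\|z_i\|_\alpha\prod_{j\ne i}\|z_j\|. \tag{3}$$
In particular, $\operatorname{ad}x$ has spectral radius at most $c\|x\|$ on $\mathfrak g_\alpha$. Take $V$ inside the ball of radius $1/c$. Since $(1-e^{-z})/z$ has no zeros for $|z|<2\pi$, we obtain (i).

By Dynkin's formula, the degree-$m$ term of the Baker–Campbell–Hausdorff series is a combination of brackets of length $m$. The absolute values of its coefficients sum to at most $R^m$, for a universal constant $R$. Take $W$ inside the ball of radius $1/(2cR)$, and so small that the series computes $\log(\exp(-x)\exp y)$ on $W\times W$. By (3), it converges in $\mathfrak g_\alpha$ for all $x,y\in W\cap\mathfrak g_\alpha$. This gives (ii). ∎

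### The covering

Call a nonempty open set $O\subseteq G$ *small* if $O^{-1}O\subseteq N$. Small sets form a basis of the topology. On $H\cap O$, define
$$a\sim b\iff a^{-1}b\in P.$$
This relation is reflexive. By (ii), $d\sim a$ and $d\sim b$ imply $a\sim b$. So it is an equivalence relation. Let $\mathcal F(O)$ be its set of classes.

The class of $a$ is $aP\cap O$. It is dense in $O$, since $O\subseteq aU$. Therefore, for every nonempty open $O'\subseteq O$, intersection with $O'$ is a bijection $\mathcal F(O)\to\mathcal F(O')$.

It follows that the germs of classes form a covering space $q:\widehat G\to G$, with $q^{-1}(O)=O\times\mathcal F(O)$ for small $O$. The fibres are empty over components of $G$ that miss $H$.

Define $j:H\to\widehat G$ by sending $a$ to the germ at $a$ of its own class. Then $q\circ j$ is the inclusion. Let $S$ be the sheet over $O$ belonging to the class of $a$. By construction,
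$$S\cap j(H)=j(aP\cap O). \tag{4}$$
Thus $j(H)$ is dense in $\widehat G$.

If $a\in G_\alpha$, then $aP\cap O$ contains a neighbourhood of $a$ in $G_\alpha$, by (i). So $j$ is continuous on each $G_\alpha$. We use $j$ to regard $(G_\alpha)$ as a dense system in $\widehat G$.

### Segment charts on the covering

On the sheet $S$, define $\psi(z)=\log(a^{-1}q(z))$. This is a homeomorphism onto an open subset of $\mathfrak g$. We claim that a map $f$ from a compact space to $S$ is admissible if and only if $\psi f$ is a continuous map into some $\mathfrak g_\beta$.

The "if" part follows from (4). Conversely, let $f$ be admissible. Then $a^{-1}qf$ is continuous into some $G_\alpha$, and it takes values in $P$ by (4). Its compact image is covered by the directed family of open sets
$$G_\alpha\cap\exp(V\cap\mathfrak g_\beta),\qquad\beta\ge\alpha.$$
So it lies in one of them, and (i) proves the claim.

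Consequently $\psi$ is a segment chart, and the preimage of any convex open subset of $\psi(S)$ is a core. Theorem A gives $(*)$ in $\widehat G$.

A covering induces isomorphisms on $\pi_k$ for $k\ge2$ and an injection on $\pi_1$. Finally, if all $G_\alpha$ are connected, then $\widehat G$ is path connected by $(*)$. If moreover $G$ is connected and $q$ is onto on $\pi_1$, then $q$ is a homeomorphism. This proves Theorem C. ∎

## 6. Sharpness

### Proof of Theorem D

We first construct smooth nondecreasing functions $\sigma_n:\mathbb R\to\mathbb R$, for $n\ge2$, with these properties:

- $\sigma_n(0)=0$, $\sigma_n(t+1)=\sigma_n(t)+1$, and $\sigma_n([0,1))\subseteq[0,1)$;
- all derivatives of positive order vanish at the integers;
- for all $m\ge2$ and $t\in\mathbb R$, the sequence $n\mapsto\sigma_n\circ\dots\circ\sigma_m(t)$ is eventually a constant integer.

Given the earlier functions, choose $a_n<1$ exceeding $1-1/n$ and all the numbers
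$$\sigma_{n-1}\circ\dots\circ\sigma_m(1-1/n),\qquad2\le m<n.$$
Choose $\sigma_n$ with the first two properties and vanishing on $[0,a_n]$. If $0\le t\le1-1/n$ and $n>m$, then monotonicity gives $\sigma_n\circ\dots\circ\sigma_m(t)=0$. The third property follows.

Give $\mathbb R^{\mathbb N}$ the product topology, and give the subspace $E=\bigcup\mathbb R^n$ of finite sequences the induced topology. Put
$$e=(1,1,\dots),\qquad\Gamma=E+\mathbb Ze.$$
Thus $\Gamma$ is the group of sequences that are eventually a constant integer. Define $\Psi:\mathbb R^{\mathbb N}\to\mathbb R^{\mathbb N}$ by
$$\Psi(y)_1=y_1,\qquad\Psi(y)_n=y_n-\sigma_n(y_{n-1})\quad(n\ge2).$$
This is a diffeomorphism. Its inverse $x\mapsto y$ is given recursively by $y_1=x_1$ and $y_n=x_n+\sigma_n(y_{n-1})$.

Since $\sigma_n$ fixes the integers, $\Psi(\Gamma)\subseteq E$. The third property gives $\Psi^{-1}(E)\subseteq\Gamma$. So $\Psi$ is a homeomorphism from $\Gamma$ onto $E$. In particular, $\Gamma$ is contractible.

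We check that this global chart makes $\Gamma$ a Lie group. Write $y=\Psi^{-1}x$ and $y'=\Psi^{-1}x'$. In the chart, addition and inversion are smooth as maps into $\mathbb R^{\mathbb N}$. For $n\ge 2$, their $n$-th coordinates are
$$x_n+x_n'+\big[\sigma_n(y_{n-1})+\sigma_n(y'_{n-1})-\sigma_n(y_{n-1}+y'_{n-1})\big]$$
and
$$-x_n-\big[\sigma_n(y_{n-1})+\sigma_n(-y_{n-1})\big].$$

Fix $x,x'\in E$. For large $n$, the numbers $y_{n-1}$ and $y'_{n-1}$ are integers. So the bracketed terms vanish at this point, together with all their derivatives. Hence all iterated derivatives of the two operations, at points of $E$ and in directions from $E$, lie in $E$. As $E$ has the induced topology, the operations are smooth as maps into $E$.

The subgroups $\Gamma_n=\mathbb R^n+\mathbb Ze\cong\mathbb R^n\times\mathbb Z$ are closed and exhaust $\Gamma$. The chart maps $\Gamma_n$ smoothly into $\mathbb R^{n+1}$, and $d\Psi(0)=\mathrm{id}$. So the inclusions are smooth, and $L(\Gamma)=\bigcup L(\Gamma_n)$.

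The subgroup $\mathbb Ze$ is discrete. Put
$$G=\Gamma/\mathbb Ze,\qquad G_n=\Gamma_n/\mathbb Ze\cong\mathbb R^n.$$
Since $\Gamma$ is contractible, $\pi_1(G)\cong\mathbb Z$. This proves part 1.

For part 2, let $M$ be $E$ with its direct limit topology, and put $M_n=\Psi(\Gamma_n)$. The first $n+1$ coordinates of $\Psi$ define a diffeomorphism of $\mathbb R^{n+1}$, and $M_n$ is the image of $\mathbb R^n\times\mathbb Z$ under it. So the $M_n$ are closed submanifolds with union $M$, and $\varinjlim\pi_0(M_n)=\mathbb Z$.

For $y\in\Gamma$, the matrix $d\Psi(y)$ is unitriangular and differs from the identity in only finitely many entries. It therefore maps $E$ onto $E$. This gives the assertion about tangent spaces. ∎

### The remaining hypotheses

**Separability and countability in B(a).** Take $G=\mathbb R$. The conclusion fails if every $G_n$ is $\mathbb R$ with the discrete topology. It also fails for the uncountable system of all finitely generated subgroups, each with the discrete topology.

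**The range $k\ge2$ in Theorem C.** Take $v\in\ell^2$ with infinite support, and put $G=\ell^2/\mathbb Zv$ and $G_n=\mathbb R^n$. Theorem C applies, but $\pi_1(G)=\mathbb Z$ and $\varinjlim\pi_1(G_n)=0$. By Glöckner's theorem, this dense system does not admit well-filled charts.

**Density alone does not suffice in Theorem C.** Let $A$ be the Banach algebra of Laurent series $\sum a_nz^n$ with $\sum|a_n|2^{|n|}<\infty$. Restriction to $J=[1,3/2]$ is a continuous injection $A\to C(J,\mathbb C)$ with dense image. Consider the single step $\mathrm{GL}_2(A)$ in $G=\mathrm{GL}_2(C(J,\mathbb C))$.

We have $\pi_2(G)=\pi_2(\mathrm{GL}_2(\mathbb C))=0$. On the other hand, let $Q$ range over the $2$-sphere of rank-one orthogonal projections in $\mathbb C^2$, with base point $Q_0$. The map
$$Q\longmapsto(zQ+1-Q)(zQ_0+1-Q_0)^{-1}\in\mathrm{GL}_2(A)$$
restricts on $|z|=1$ to Bott's generator of $\pi_2(\Omega\,\mathrm U(2))\cong\mathbb Z$. Hence $\pi_2(\mathrm{GL}_2(A))\ne0$.
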